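\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Higher Fano manifolds covered by lines}
\author{Claude}
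\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fano manifolds with positive higher Chern characters, making no assumption on the Picard rank. We show that a Fano manifold $X\subset\PP^N$ with positive second Chern character is never fibred in complete intersections of low degree. The reason is an analogue for $\ch_2$ of the theorem that a relative anticanonical class cannot be ample. We deduce that a Fano manifold covered by lines, with positive second and third Chern characters, has Picard rank one and is a complete intersection. For such manifolds this settles questions of Araujo et al., and gives a Tsen--Lang theorem over bases of any dimension $r\ge3$. We also find the two exceptional homogeneous spaces that appear in Picard rank one when the third Chern character is allowed to vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

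A Fano manifold $X$ is said to satisfy the condition $\Ff_r$ if, for each $k\le r$, the class $\ch_k(X)=\ch_k(T_X)$ has positive degree on every $k$-dimensional subvariety. Manifolds satisfying $\Ff_2$ are called \emph{$2$-Fano}. The model case is a smooth complete intersection $X\subset\PP^m$ of degrees $a_1,\dots,a_c$ and dimension at least $r$. If $L$ is the hyperplane class, then
$$
k!\,\ch_k(X)=\Big(m+1-\sum a_j^k\Big)L^k .
$$
So $X$ satisfies $\Ff_r$ exactly when $\sum a_j^r\le m$. By the theorem of Tsen, Lang and Nagata, the same inequality guarantees a rational point over the function field of an $r$-dimensional variety. With this in mind, de Jong and Starr introduced $2$-Fano manifolds in \cite{dJS}. The conditions $\Ff_r$ were then studied through minimal rational curves in \cite{AC12}, \cite{Suz} and \cite{Nag}.

Examples have proved scarce. In \cite{ABC}, Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon, Taylor and Viswanathan tested $\Ff_3$ on rational homogeneous spaces of Picard rank one and on Fano manifolds of index at least $\dim X-2$. Only weighted complete intersections passed the test. This led them to the following questions (\cite[Problems 1.6 and 1.8]{ABC}).

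\begin{prob}\label{prob}
Does any Fano manifold satisfy $\Ff_3$ without being a weighted complete intersection? Is there an integer $k$, independent of the dimension, such that $\Ff_k$ forces a Fano manifold to be one?
\end{prob}

Any answer has to deal with the Picard rank. All known $2$-Fano manifolds have Picard rank one, but the evidence that this must be so comes from special classes: products \cite{dJS}, manifolds of large index \cite{AC13}, contractions of fourfolds \cite{Sch}, and toric manifolds of small dimension \cite{SSS}.

\medskip

We solve Problem~\ref{prob}, in all dimensions and for all Picard ranks, for manifolds that are covered by lines in some projective embedding.

\begin{thm}\label{thm:main}
Let $X\subset\PP^N$ be a Fano manifold of dimension $n\ge3$ that is covered by lines. If $X$ satisfies $\Ff_3$, then $X$ has Picard rank one and is a complete intersection in its linear span.
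\end{thm}

The Grassmannians $\Gr(k,2k)$ show that $\Ff_2$ would not be enough.

\begin{cor}\label{cor:tsen}
Let $K$ be the function field of a complex variety of dimension $r\ge 3$. Let $X\subset\PP^N_K$ be a smooth variety of dimension $n\ge r$ which, over $\overline K$, is a Fano manifold covered by lines and satisfying $\Ff_r$. Then $X$ has a $K$-point. Moreover $n\ge 2^r-1$, unless $X$ is a linear space.
\end{cor}

For manifolds covered by lines, the first assertion is the Tsen--Lang property asked for in \cite[Problem 1.1]{ABC}. The second is \cite[Conjecture 1.7]{ABC}, adjusted to allow for the quadric of dimension $2^r-1$.

\medskip

Chains of lines define a fibration of an open subset of $X$. The heart of Theorem~\ref{thm:main} is that this fibration is trivial, and only the second Chern character is needed for that. Let us say that a complete intersection in $\PP^m$, of positive dimension and of degrees $a_1,\dots,a_c\ge2$, has \emph{low degree} if
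$$
m\ \ge\ \min\Big\{\sum a_j^3,\ \ 3\sum a_j^2\Big\}.
$$
Linear spaces are included, with $c=0$. General fibres of a $2$-Fano manifold again have positive $\ch_2$, so this range is within a factor $3$ of the largest one that could be relevant.

\begin{thm}\label{thm:fibration}
Let $X\subset\PP^N$ be a $2$-Fano manifold. Let $X^0\to Y^0$ be a proper surjective morphism defined on a dense open subset of $X$, whose general fibre is a complete intersection of low degree in its linear span. Then $Y^0$ is a point.
\end{thm}

Nothing is assumed about the special fibres. The theorem rests on the following statement. It is a counterpart for $\ch_2$ of the theorem of Koll\'ar, Miyaoka and Mori that a relative anticanonical class is never ample (\cite{KMM}, see also \cite[Theorem 3.1]{ADK}).

\begin{thm}\label{thm:scroll}
Let $\X\subset\PP^N\times\PP^1$ be a smooth variety, flat over $\PP^1$. Assume that each fibre is a complete intersection of low degree in its span, and that the degrees do not depend on the fibre. Then $\X$ contains a surface $S$, ruled by lines, with $\ch_2(\X)\cdot S\le0$.
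\end{thm}

The surface need not pass through a general point, and we do not find it by deforming free curves. We construct it by intersection theory, starting from a curve of nearly minimal height. We then bound $\ch_2(\X)\cdot S$ using Nakano vanishing for high exterior powers of $T_\X$.

Our arguments also describe the boundary of the condition $\Ff_3$. The computations of \cite[Section 5]{ABC} show that the Cayley plane $E_6/P^1$ and the Freudenthal variety $E_7/P^7$ are $2$-Fano with $\ch_3=0$. We prove a converse.

\begin{thm}\label{thm:nef}
Let $X\subset\PP^N$ be a $2$-Fano manifold of Picard rank one. Assume that the lines through a general point form a nonempty irreducible family, and that $\ch_3(X)$ is nef. Then $X$ is a complete intersection in its span, or $X\cong E_6/P^1$, or $X\cong E_7/P^7$.
\end{thm}

We do not solve Problem~\ref{prob} in full. We use throughout that $X$ is embedded and covered by lines, and this leaves out, for instance, genuinely weighted complete intersections. Nor do we decide whether every $2$-Fano manifold has Picard rank one.

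\medskip

We work over $\C$. We write $\PP(E)$ for the space of lines in $E$, and $L$ for the hyperplane class of an embedded variety. A class is \emph{nef}, written $\ge0$, if it has nonnegative degree on all subvarieties of the relevant dimension.

Section~\ref{sec:curves} collects what we need about lines and conics. In Section~\ref{sec:ci} we give criteria for a variety, or a degenerate fibre, to be a complete intersection. Theorems~\ref{thm:fibration} and \ref{thm:scroll} are proved in Section~\ref{sec:fib}. In Section~\ref{sec:lines} we determine the lines through a general point, and in Section~\ref{sec:proofs} we prove the remaining results.

\section{Lines and conics on higher Fano manifolds}\label{sec:curves}

Our references for rational curves are \cite{Kol} and \cite{Hw}. We call an embedded manifold \emph{conic-connected} if two general points lie on a smooth conic contained in it.

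\subsection{Lines}
Let $V\subset\PP^N$ be a Fano manifold covered by lines, and let $x\in V$ be general. The scheme $\LL_x$ of lines through $x$ is smooth, and it is embedded in $\PP(T_xV)$. Let $H$ be a component, $d$ its dimension and $\psi$ its hyperplane class. For $\ell\in H$ we have $T_V|_\ell=T^+_\ell\oplus\OO^{\dim V-d-1}$, where $T_\ell^+=\OO(2)\oplus\OO(1)^d$. The fibre of $T^+_\ell$ at $x$, which we denote by the same symbol, is the affine tangent space of $H$ at $\ell$.

Pulling back to the universal line and pushing forward to $H$ defines a map $T$ on cycle classes. It preserves positivity and nefness. Put $\kappa=T(\ch_2(V))$. By \cite[Proposition 1.3 and Lemma 2.7]{AC12},
\begin{equation}\label{eq:AC}
-K_H=\kappa+\frac d2\psi,\qquad
\ch_2(H)=T(\ch_3(V))+\frac12\kappa\psi+\frac{d-4}{12}\psi^2,\qquad
T(A^2)=(A\cdot\ell)^2\psi
\end{equation}
for every divisor $A$ on $V$. These formulas hold for any minimal family of rational curves through a general point of a Fano manifold.

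\begin{thm}[{\cite[Theorem 1.4]{AC12}, \cite[Section 2]{ABC}}]\label{thm:AC}
Suppose that $V$ is $2$-Fano and $d\ge1$. Then $H$ is Fano, and one of the following holds:
\begin{enumerate}
\item $\Pic(H)=\Z\psi$;
\item $(H,\psi)$ is $(\PP^d,\OO(2))$, $(\PP^1,\OO(3))$ or $(\PP^k\times\PP^k,\OO(1,1))$;
\item $\rho(H)>1$, $d=2k+1\ge3$, and $H$ contains a line of anticanonical degree $k+1$.
\end{enumerate}
If moreover $\ch_3(V)\ge0$ and $d\ge2$, then $H$ is $2$-Fano and $\rho(H)=1$.
\end{thm}

Suppose that $\rho(V)=1$ and that $\LL_x$ is irreducible. Let $W\subset T_V$ be the distribution spanned by the varieties $\LL_x$. Hwang and Mok proved that the bracket $\Lambda^2W_x\to T_xV/W_x$ kills the tangent lines of $\LL_x$, and that no proper integrable distribution contains $W$ (see \cite[Section 2]{Hw}). The tangent lines of a conic span the exterior square of its plane. Hence:
\begin{equation}\label{eq:span}
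\text{if $\LL_x$ is linear or conic-connected, then it spans $\PP(T_xV)$.}
\end{equation}

\subsection{Conics}
Let $V\subset\PP^N$ be smooth. Let $\M$ be a component of $\overline M_{0,2}(V,2)$ whose general member is a free smooth conic whose plane does not lie in $V$. Let $(y_1,y_2)$ be general in the image of $\ev\colon\M\to V\times V$, and let $Z$ be a connected component of its fibre.

Both $y_k$ are general points of $V$, and the line joining them is not in $V$. So a point of $Z$ is either a free smooth conic, or a pair of free lines whose node separates $y_1$ from $y_2$. By generic smoothness, $Z$ is smooth with trivial normal bundle in $\M$, and the line pairs form a smooth divisor $\Delta\subset Z$. Let $\pi\colon\mathcal C\to Z$ be the universal conic, with sections $\sigma_1,\sigma_2$ and evaluation $f\colon\mathcal C\to V$. A plane through $y_1$ and $y_2$ contains finitely many conics of $V$, so $f$ is finite away from the sections. Write $\pi^*\Delta=D_1+D_2$, where $D_k$ meets $\sigma_k$.

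The second formula below is a case of the canonical class formula of de Jong and Starr \cite{dJS2}.

\begin{lem}\label{lem:conics}
Let $2i$ be the anticanonical degree of the conics.
\begin{enumerate}
\item We have $f^*L=D_1+2\sigma_1$. The cotangent lines along $\sigma_1$ and $\sigma_2$ have the same class $h$. This class is ample, and $\Delta=2h$.
\item We have $-K_Z=\pi_*f^*\ch_2(V)+2h$. In particular $\dim Z\ne1$ if $\ch_2(V)>0$.
\item If $\dim Z\ge2$, then $\ch_2(Z)=\pi_*f^*\ch_3(V)+\frac{i+12}{6}h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $f^*L-D_1-2\sigma_1$ has degree zero on all components of fibres, and it is trivial on $\sigma_2$. So it is trivial. Restricting to $\sigma_1$ shows that $\Delta$ is twice the first cotangent class, and the same holds for the second. The class $h$ is globally generated, and $2h=\pi_*f^*L^2$ is positive on curves. This proves (1).

The line bundle $\omega_\pi(\sigma_1+\sigma_2)$ is trivial. So the deformation theory of stable maps gives
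$$
[T_Z]=[R\pi_*f^*T_V]+[\OO(\Delta)]
$$
in $K$-theory, up to a multiple of $[\OO]$. The relative Todd class begins with $1-\frac12\omega_\pi+\frac1{12}(\omega_\pi^2+[\Sigma])$, where $\Sigma\cong\Delta$ is the locus of nodes. Since $f$ contracts the sections, $\omega_\pi$ annihilates every class of positive degree pulled back from $V$. Also $R\pi_*\OO=\OO$. By Grothendieck--Riemann--Roch, the first two Chern characters of $R\pi_*f^*T_V$ are
$$
\pi_*f^*\ch_2(V)\qquad\text{and}\qquad\pi_*f^*\ch_3(V)+\tfrac1{12}\pi_*\big(f^*c_1(V)\cdot\Sigma\big).
$$
The first gives (2), since a curve has anticanonical degree at most $2$.

On the $\PP^1$-bundle $D_k\to\Delta$, with fibre $\ell_k$, we have $f^*c_1(V)=(-K_V\cdot\ell_k)(\sigma_k+h)$. Restricting to $\Sigma$ and averaging over $k$, we get $f^*c_1(V)|_\Sigma=ih$. The nodes thus contribute $\frac i6h^2$, and $\OO(\Delta)$ contributes $2h^2$.
\end{proof}

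Two general distinct lines $\ell_1,\ell_2$ through $x$, taken in given components of $\LL_x$, can be smoothed. With a marked point on each line, such pairs form a divisor $\D$ in a component $\M$. The node of a pair with fixed marked points can move exactly in the directions of $T^+_{\ell_1}\cap T^+_{\ell_2}$. Therefore
\begin{equation}\label{eq:chains}
\dim\ev(\D)=\dim\D-\dim(T^+_{\ell_1}\cap T^+_{\ell_2})=\dim V+\dim(T^+_{\ell_1}+T^+_{\ell_2}).
\end{equation}

The next lemma is modelled on Zak's bounds for higher secant varieties \cite[Chapter V]{Zak}. In our setting it has a direct proof.

\begin{lem}\label{lem:secant}
Let $G\subset\PP^{d-1}$ be a nondegenerate manifold of dimension $g$. Assume that two general points lie on a smooth conic of anticanonical degree $g+\delta$, where $3\delta>g$. Then either the secant variety of $G$ is $\PP^{d-1}$, or $d\le3(g+1-\delta)$.
\end{lem}

\begin{proof}
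Assume that the secant variety is a proper subvariety. For general $y,z\in G$, let $Q_{y,z}$ be the union of the conics of our family through $y$ and $z$. It has pure dimension $\delta$. We need two observations.

(a) \emph{A hyperplane tangent to $G$ at $y$ and $z$ is tangent along $Q_{y,z}$.} It contains each smooth conic $C$ through $y$ and $z$. Its differential along $C$ is a section of $\Omega_G(1)|_C$ with two zeros. As $C$ is very free, this bundle has summands of degree at most $1$.

(b) \emph{A hyperplane not containing $y$ is tangent to $G$ at only finitely many points of $Q_{y,z}$.} By Lemma~\ref{lem:conics}(1), every curve in $Q_{y,z}$ contains $y$ or meets a line of $G$ through $y$. But a hyperplane contains every line of $G$ through a point of tangency.

Take general $x,y,z$, and let $\Psi$ be the closure of the union of the $Q_{x,w}$ for general $w\in Q_{y,z}$. By Terracini's lemma, some hyperplane is tangent at $y$ and $z$ and does not contain $x$. By (a) and (b), the set $Q_{y,z}\cap Q_{x,w'}$ is finite for general $w'\in\Psi$. Hence $\dim\Psi=2\delta$.

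Let $S_k\subset\C^d$ be the closure of the set of sums of $k$ points of the affine cone over $G$. Working in the planes of the conics, we can rewrite $y+z$ as a sum of two points of the cone, one of them over any general $w\in Q_{y,z}$. So $\dim S_2\le2(g+1)-\delta$. Doing the same with $x$ and $w$, we can rewrite $x+y+z$ with one summand over any general point of $\Psi$. So $\dim S_3\le\dim S_2+g+1-2\delta\le3(g+1-\delta)$.

It remains to see that $S_3=\C^d$. If not, some hyperplane is tangent at $x,y,z$, and hence along $\Psi$ by (a). Take general points $w'\in\Psi$ and $x'\in G$. Then $\Psi\cap Q_{x',w'}$ has dimension at least $3\delta-g>0$ at $w'$. This contradicts (b).
\end{proof}

\section{Criteria for complete intersections}\label{sec:ci}

We recognize complete intersections from their normal bundles. The first lemma follows an argument of Faltings \cite{Fal}.

\begin{lem}\label{lem:formal}
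Let $V\subset\PP^m$ be an integral local complete intersection of dimension at least $2$, with $H^1(V,\OO(k))=0$ for all $k$. If its normal bundle $N$ has a filtration with quotients $\OO(a_1),\dots,\OO(a_c)$, then $V$ is a complete intersection of these degrees.
\end{lem}

\begin{proof}
The filtration splits, and $H^1(V,S^kN^*(a_j))=0$ for all $k$. So the $j$-th basis section of $N^*(a_j)$ extends to a section of $\OO(a_j)$ on the formal completion of $\PP^m$ along $V$. It is a polynomial $f_j$, by \cite[III.3.2 and IV.1.1]{Har}. The zero scheme of $f_1,\dots,f_c$ is connected, and it agrees with $V$ near $V$.
\end{proof}

Let $V\to B$ be a flat projective morphism, where $V$ is smooth and $B$ is a point or a smooth curve. Let $L$ be relatively ample. Assume that all fibres are connected with $b_2=1$, and that $-K_V\equiv iL$ on fibres. Let $E$ be a vector bundle of rank $r$ with $c_1(E)\equiv sL$ on fibres. The \emph{threshold} of $E$ is the largest real $t$ such that $E(-t)$ is nef on all fibres. We say that $E$ has \emph{roots} $\alpha_1,\dots,\alpha_r\in\C$ if $c(E)=\prod(1+\alpha_jL)$ in the complex cohomology of every fibre.

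\begin{lem}\label{lem:threshold}
Assume that $t\ge0$ and $i>s$. Let $\xi$ be the class of $\OO(1)$ on $P=\PP(E^*)$.
\begin{enumerate}
\item If $r\ge2$, then $\xi-tL$ defines a contraction of $P$ over $B$. Its exceptional locus $\mathrm{Exc}$ and any nontrivial fibre $\Phi$ satisfy $\dim\mathrm{Exc}+\dim\Phi\ge\dim P+i-s-1$.
\item If $i-s>r$ and $E$ has roots $\alpha_1,\dots,\alpha_r$, then $t$ is one of them.
\end{enumerate}
\end{lem}

\begin{proof}
The relative cone of curves of $P$ has two rays, and $\xi-tL$ vanishes on the one that is not contracted to $V$. Since $-K_P\equiv r(\xi-tL)+(i-s+rt)L$, this ray has length at least $i-s$. So (1) is the inequality of Ionescu and Wi\'sniewski \cite{Wis}.

In (2) we may assume $r\ge2$. Then $\dim\Phi\ge r$, the class $L$ is ample on $\Phi$, and $\xi\equiv tL$ on $\Phi$. The relation $\prod(\xi-\alpha_jL)=0$ gives $\prod(t-\alpha_j)=0$.
\end{proof}

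We will use two remarks about a nef bundle $E$ on an integral projective variety. A nonzero map $E\to\OO$ is surjective. Its kernel is nef, being a quotient of $\Lambda^2E$.

\begin{prop}\label{prop:limit}
Let $B$ be a smooth curve, and let $\X\subset\PP^m\times B$ be smooth and flat over $B$. Suppose that the general fibre is a complete intersection of low degree in $\PP^m$. Then every fibre is a normal complete intersection of the same degrees.
\end{prop}

\begin{proof}
Let the degrees be $a_1\le\dots\le a_c$, with $c\ge1$. We have $m\ge4\sum a_j$ and $i=m+1-\sum a_j$. Every fibre is a local complete intersection. So it has the cohomology of $\PP^m$ in degrees up to $m-2c$, by \cite[\S9]{FL}. As degrees of Chern classes are constant in flat families, the normal bundle $N$ of $\X$ has roots $a_1,\dots,a_c$.

On each fibre, $N$ is a quotient of $T_{\PP^m}\oplus\OO$, so its threshold is nonnegative. By Lemma~\ref{lem:threshold} the threshold is a root, and the general fibre shows that it is $a_1$. Along the singular locus of a fibre, $N$ has a trivial quotient. So this locus is finite, and all fibres are normal and integral.

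Fix a fibre $V$ and shrink $B$ around it. There is a nonzero map $N\to\OO(a_1)$ on the generic fibre. After scaling by a power of a local parameter, it is regular and nonzero on $V$, hence surjective near $V$. Its kernel is nef on fibres, and is $\bigoplus_{j>1}\OO(a_j)$ on the general one. Repeating the argument, we obtain a filtration of $N|_V$ with quotients $\OO(a_j)$.

Relative Kodaira vanishing and base change give $H^q(V,\OO(k))=0$ for $q>0$ and $k>-i$. By Serre duality, $H^1(V,\OO(k))=0$ for all $k$. Now apply Lemma~\ref{lem:formal}.
\end{proof}

In the absolute case there is no general fibre to supply the degrees, and we must first prove that the roots are integers. A similar plan is followed in \cite{Deg} for varieties of small degree.

\begin{prop}\label{prop:index}
Let $V\subset\PP^m$ be a nondegenerate manifold with $\Pic(V)=\Z L$ and $-K_V=iL$. If $2i\ge m+2$, then $V$ is a complete intersection.
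\end{prop}

\begin{proof}
Let $n=\dim V$, $c=m-n$ and $e=n+1-i$. We may assume $c\ge2$. The hypothesis says that $n\ge2e+c$, or equivalently $i-e>c$. As $2i>n+1$, the manifold $V$ is covered by lines.

The bundle $N(-1)$ is globally generated, with $c_1=eL$. If its threshold were $0$, Lemma~\ref{lem:threshold}(1) would give a hyperplane tangent to $V$ along a subvariety of dimension at least $c$. Zak's theorem on tangencies \cite[Chapter I]{Zak} forbids this. So $N(-1)$ is ample, and restricting it to a line gives $c\le e$. Then $n\ge3c$, so $c_k(N)\in\Z L^k$ for all $k$ by the Barth--Larsen theorem. The threshold of $N(-1)$ is rational, and it is an algebraic integer by Lemma~\ref{lem:threshold}(2). Therefore $N(-2)$ is nef.

By Lemma~\ref{lem:formal}, it is enough to prove the following claim and apply it to $N(-2)$.

\smallskip
\emph{Let $E$ be a nef bundle on $V$ with roots $\alpha_1,\dots,\alpha_r$, and put $s=\sum\alpha_j$. If $r+s\le e$, then $E$ is filtered by line bundles.}
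\smallskip

Let $\pi\colon U\to H$ be a family of lines through a general point $x$, and $\sigma$ the section contracted to $x$. Then $L=\sigma+\psi$ on $U$, and $\dim H=n-1-e\ge r+s$. The sheaf $\mathcal E=\pi_*(E(-\sigma))$ is locally free of rank $s$. Restrict $E$ first to $\sigma$, and then to the section cut by a hyperplane missing $x$. This gives
$$
c(\mathcal E)=c(\pi_*E)=c\big(\mathcal E(-\psi)\big)\prod(1+\alpha_j\psi).
$$
Let $R(z)=\sum_k\big(c_k(\mathcal E)\cdot\psi^{\dim H-k}\big)z^{s-k}$, a nonzero polynomial. Since $\dim H\ge r+s$, we obtain
$$
z^rR(z)=R(z-1)\prod(z+\alpha_j).
$$
Comparing zeros modulo $\Z$ shows that each $\alpha_j$ is an integer. If $\alpha_j<0$, then $R$ vanishes at $-\alpha_j,-\alpha_j+1,\dots$, which is absurd.

By Lemma~\ref{lem:threshold}(2), after a twist we may assume that $E$ is nef and that some $\alpha_j$ is zero. Since $0\le\alpha_j<i$, Riemann--Roch gives
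$$
\chi(E^*)=\sum\chi(\OO(-\alpha_j))=\#\{j:\alpha_j=0\}>0.
$$
For $r\ge2$, the bundle $E^*=K_V\otimes\Lambda^{r-1}E\otimes\OO(i-s)$ has no cohomology in degrees $q\ge2$. This is the vanishing theorem of Le Potier \cite[Theorem 7.3.5]{Laz}, applied on a Bloch--Gieseker cover. So there is a nonzero map $E\to\OO$. Its kernel again satisfies the hypotheses of the claim, and we conclude by induction on $r$.
\end{proof}

Following Ionescu and Russo \cite{IR}, we pass from $\LL_x$ to $V$ by means of the second fundamental form.

\begin{cor}\label{cor:ascent}
Let $V\subset\PP^m$ be a nondegenerate conic-connected $n$-fold with $\Pic(V)=\Z L$. Suppose that $\LL_x\subset\PP^{n-1}$ is a nondegenerate complete intersection of codimension $e\le n/3$. Then $V$ is a complete intersection.
\end{cor}

\begin{proof}
A hyperplane section with a triple point at $x$ would contain every conic through $x$. So the linear forms singular at $x$ inject into the space of quadrics containing $\LL_x$. Hence $m-n\le e$, and $2i=2n+2-2e\ge m+2$.
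\end{proof}

\section{Fibrations in complete intersections}\label{sec:fib}

\subsection{Families over the projective line}
Let $\pi\colon\X\to\PP^1$ be as in Theorem~\ref{thm:scroll}, and let $F$ be the class of a fibre. The spans of the fibres form a $\PP^m$-bundle $P=\PP(\V)$. Let $\mathcal I=\bigoplus\mathcal I_a\subset\operatorname{Sym}\V^*$ be the ideal of $\X$. The minimal equations of degree $a$ form a vector bundle on $\PP^1$, which we write as
$$
W_a=\mathcal I_a/(\V^*\cdot\mathcal I_{a-1})=\bigoplus_{j:\,a_j=a}\OO(-\mu_j).
$$
The conormal bundle $N^*$ of $\X$ in $P$ is filtered by the degree of the equations, with quotients $W_a\otimes L^{-a}$. Put
$$
b=\deg\V,\qquad\delta=\sum\mu_j-b,\qquad i=m+1-\sum a_j,\qquad u=m+1-\sum a_j^2>0 .
$$
The Euler sequence and the normal sequence give
\begin{equation}\label{eq:classes}
K_\X=-iL+(\delta-2)F,\qquad
\ch_2(\X)=\frac u2L^2-\Big(\delta+\sum(a_j-1)\mu_j\Big)LF .
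\end{equation}
These formulas are unchanged if we replace $L$, $b$, $\mu_j$ by $L+\lambda F$, $b-(m+1)\lambda$, $\mu_j-a_j\lambda$, for any real $\lambda$. We may also pull back by a cover $\PP^1\to\PP^1$ branched over smooth fibres. This keeps $\X$ smooth, and multiplies $b$, $\delta$ and the $\mu_j$ by the degree of the cover.

We normalize $L$ so that it is \emph{nef but not ample} on $\X$. Write $\mu_j=\mu_j^+-\mu_j^-$ for the decomposition into positive and negative parts. Negative twists increase $\ch_2(\X)$, and our first task is to bound them. Assume for now that $c\ge1$.

\begin{lem}\label{lem:nakano}
We have $\delta+p\mu_j\ge0$ for every $j$ and every integer $p\ge0$ with $pa_j<i$.
\end{lem}

\begin{proof}
By continuity, it is enough to prove this for the ample rational normalizations of $L$. After a base change, we may assume that $L$ is an ample line bundle. Put $a=a_j$. By \eqref{eq:classes}, the line bundle
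$$
A=-paL+(\delta-2)F
$$
is the sum of $K_\X$ and an ample divisor. Let $\widehat T_\X$ and $\widehat T_P$ be the Atiyah extensions of $T_\X$ and $T_P$ by $\OO$ defined by $L$. The bundle $\Lambda^p\widehat T_\X$ is an extension of $\Lambda^pT_\X$ by $\Lambda^{p-1}T_\X$. So the Kodaira--Akizuki--Nakano theorem gives $H^{p+1}(\X,\Lambda^p\widehat T_\X\otimes A)=0$. Therefore
\begin{equation}\label{eq:H1}
H^1\big(\PP^1,\mathcal R(\delta-2)\big)=0,\qquad\text{where }\ \mathcal R=R^p\pi_*\big(\Lambda^p\widehat T_\X\otimes L^{-pa}\big).
\end{equation}
It is now enough to show that $\mathcal R$ surjects onto $S^pW_a^*$, since the latter has $\OO(p\mu_j)$ as a quotient. This is clear for $p=0$. For $p\ge1$ we argue as in Griffiths' description of the Jacobian ring.

The sequence $0\to\widehat T_\X\to\widehat T_P|_\X\to N\to0$ yields the resolution
$$
0\to\Lambda^p\widehat T_\X\to\Lambda^p\widehat T_P\to\dots\to\widehat T_P\otimes S^{p-1}N\to S^pN\to0 .
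$$
The bundle $\widehat T_P$ is an extension of $\pi^*T_{\PP^1}$ by $\V\otimes L$. So all terms after the first are filtered by powers of $L$, tensored with bundles from $\PP^1$. On such bundles $R^q\pi_*$ vanishes for $0<q<m-c$, and we have $p<m-c$. Hence
$$
\mathcal R=\operatorname{coker}\Big(\pi_*\big(\widehat T_P\otimes S^{p-1}N\otimes L^{-pa}\big)\longrightarrow\pi_*\big(S^pN\otimes L^{-pa}\big)\Big).
$$
Let $\overline N$ be the quotient of $N$ given by the equations of degree at most $a$. By the vanishing of $R^1\pi_*$, the second sheaf above surjects onto $\pi_*(S^p\overline N\otimes L^{-pa})=S^pW_a^*$. The first sheaf maps to this quotient through $\pi_*(\widehat T_P\otimes S^{p-1}\overline N\otimes L^{-pa})$. That direct image is zero, because only powers $L^k$ with $k\le1-a<0$ occur in it.
\end{proof}

Next we produce a scroll of small height. The method is an elementary geometric form of Zhang's inequality between heights and minima \cite{Zha}. We call a subvariety \emph{horizontal} if it dominates $\PP^1$.

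\begin{lem}\label{lem:height}
For every $\varepsilon>0$ there is a horizontal surface $S\subset\X$, ruled by lines, such that
$$
\frac{L^2\cdot S}{LF\cdot S}\ \le\ \frac{1}{i-1}\Big(\delta+\sum\big((a_j-1)\mu_j^++\mu_j^-\big)\Big)+\varepsilon .
$$
\end{lem}

\begin{proof}
Since $L$ is nef and not ample, there is a horizontal curve $B\to\X$, with $B$ smooth, for which $\eta=(L\cdot B)/(F\cdot B)\ge0$ is as small as we wish. It defines a line subbundle $\mathcal B\subset\V_B$. The lines in the fibres of $P$ through the points of $B$ are parametrized by $P'=\PP(\V_B/\mathcal B)$. Let $\zeta$ be the class of $\OO(1)$ on $P'$. The universal line is $\PP(\mathcal S)$, where
$$
0\to\mathcal B\to\mathcal S\to\OO(-\zeta)\to0 .
$$
For an irreducible horizontal subvariety $Y\subset P'$ of dimension $v+1$, put
$$
\hgt(Y)=\frac{\zeta^{v+1}\cdot Y}{\zeta^vF\cdot Y}.
$$
Thus $\hgt(P')=-b-\eta$. Suppose that $v\ge1$, and that $Y$ carries a nonzero section of a line bundle of class $k\zeta+\nu F$, with $k\ge1$. The vertical components of its zero divisor have positive $\zeta$-degree. So some horizontal component $Y'$ satisfies
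\begin{equation}\label{eq:cut}
\hgt(Y')\le\hgt(Y)+\nu/k .
\end{equation}

We start from $P'$ and impose the equations of $\X$ in order of increasing degree. Suppose that all equations of degree less than $a_j$ vanish on the lines parametrized by $Y$. Then the $j$-th equation is a well-defined section of $S^{a_j}\mathcal S^*(\mu_j)$ on $Y$, and it vanishes on $\mathcal B$. Its successive Taylor coefficients along the lines have classes
$$
k\zeta+\big(\mu_j+(a_j-k)\eta\big)F,\qquad k=1,\dots,a_j,
$$
each being defined once the earlier ones vanish. If a coefficient vanishes identically on $Y$, we keep $Y$. If not, we replace $Y$ by $Y'$.

There are at most $\sum a_j$ cuts. We end with a variety $Y$ that parametrizes lines of $\X$ and has dimension $v+1\ge i-1$. By \eqref{eq:cut},
$$
\hgt(Y)\le-b+\sum a_j\mu_j^++O(\eta)=\delta+\sum\big((a_j-1)\mu_j^++\mu_j^-\big)+O(\eta).
$$
The main term on the right is nonnegative, since $\delta\ge0$ by Lemma~\ref{lem:nakano}.

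If $\zeta-\lambda F$ is nef on $Y$, then its top self-intersection is nonnegative, so $(v+1)\lambda\le\hgt(Y)$. Hence $Y$ contains a horizontal curve $\Gamma$ with
$$
\frac{\zeta\cdot\Gamma}{F\cdot\Gamma}\le\frac{\hgt(Y)}{v+1}+\frac\varepsilon2 .
$$
The ruled surface over $\Gamma$ has $L^2=(\zeta+\eta F)\cdot\Gamma$ and $LF=F\cdot\Gamma$. For small $\eta$, its image is the required surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scroll}]
Suppose first that $c=0$. Write $\V=\bigoplus\OO(b_k)$ with $b_0\ge b_1\ge\cdots$. On the scroll $\PP(\OO(b_0)\oplus\OO(b_1))$, the class $\ch_2(\X)$ has degree $\sum_k\big(b_k-\frac{b_0+b_1}2\big)\le0$.

Now let $c\ge1$, and put $p_j=\lfloor(i-1)/a_j\rfloor$. We claim that
\begin{equation}\label{eq:low}
\sum_j\frac{2a_j-1}{p_j}\le1 .
\end{equation}
The low degree hypothesis says that $i-1\ge w=\sum w_j$, where either $w_j=3a_j^2-a_j$ for all $j$, or $w_j=a_j^3-a_j$ for all $j$. In the first case $p_j\ge\frac45w/a_j$. In the second case $w$ is even, so $p_j\ge w/2$ if $a_j=2$, while $p_j\ge\frac78w/a_j$ if $a_j\ge3$. In every case $(2a_j-1)/p_j\le w_j/w$, which proves \eqref{eq:low}.

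Put $\gamma=u/(2i-2)$. Then $0<\gamma<\frac12$, because $u\le i-2$. For the surface of Lemma~\ref{lem:height}, formula \eqref{eq:classes} gives
$$
\frac{\ch_2(\X)\cdot S}{LF\cdot S}\le-(1-\gamma)\Big(\delta+\sum(a_j-1)\mu_j^+\Big)+\sum(a_j-1+\gamma)\mu_j^-+\frac u2\varepsilon .
$$
By Lemma~\ref{lem:nakano} we have $\mu_j^-\le\delta/p_j$. So the second sum is at most $\delta/2$, by \eqref{eq:low}. For small $\varepsilon$ the right side is therefore negative, unless $\delta$ and all the $\mu_j$ vanish.

In this last case $b=0$. So the normalization of $L$ is rational, and after a base change $L$ is a nef line bundle. Kodaira vanishing for $K_\X+(i+1)L+F=L-F$ gives $H^1(\PP^1,\V^*(-1))=0$. As $\V$ has degree zero, it is trivial. Thus $\X\subset\PP^m\times\PP^1$, and the class of $\X$ is a multiple of $L^c$. Hence its image in $\PP^m$ has the dimension of a fibre, and $\X$ is a product $V\times\PP^1$. For a line $\ell\subset V$ we have $\ch_2(\X)\cdot(\ell\times\PP^1)=0$. The class $\ch_2(\X)$ is compatible with base change, so the image of this surface in the original family has the same property.
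\end{proof}

\subsection{Reduction to the projective line}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Suppose that $\dim Y^0>0$. A general fibre has Picard rank one and is covered by lines. So there is a complete irreducible covering family of lines on $X$ for which the general fibres are the general equivalence classes under chains. By \cite[Proposition 1]{BCD}, we may then assume that $X\setminus X^0$ has codimension at least $2$, that $Y^0$ is normal, and that $q\colon X^0\to Y^0$ is proper and equidimensional. We remove the singular locus of $Y^0$, so that $q$ is flat.

Let $B\subset Y^0$ be a general complete intersection curve. Its preimage is smooth by Bertini's theorem. It lies in the $\PP^m$-bundle over $B$ formed by the spans of the general fibres. By Proposition~\ref{prop:limit}, all fibres over $B$ are normal complete intersections of the same type. This is an open condition, and $B$ meets any given divisor of $Y^0$. So, after removing a subset of codimension at least $2$, it holds for all fibres of $q$.

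In particular, $q$ is a smooth morphism outside a subset of codimension at least $2$ in $X$. Since $X$ is rationally connected, a general very free curve $\PP^1\to X$ avoids this subset \cite[II.3.7]{Kol}. The evaluation map of the family of these curves is smooth, and so is its composition with $q$. By generic smoothness, $\X=X^0\times_{Y^0}\PP^1$ is smooth for a general member.

The map $\PP^1\to Y^0$ is not constant, so $g\colon\X\to X$ is finite. The classes of $g^*T_X$ and $T_\X$ differ by a class pulled back from $\PP^1$. Hence $\ch_2(\X)=g^*\ch_2(X)$ is positive on every surface, contrary to Theorem~\ref{thm:scroll}.
\end{proof}

\section{The lines through a general point}\label{sec:lines}

In this section $X\subset\PP^N$ is a $2$-Fano manifold covered by lines, with $\ch_3(X)\ge0$. We let $H$ be a component of $\LL_x$, of dimension $d$.

Until the end of Proposition~\ref{prop:H}, we assume that $H$ is \emph{neither linear nor a twisted cubic}. By Theorem~\ref{thm:AC}, either $(H,\psi)=(\PP^d,\OO(2))$, or $H$ is $2$-Fano with $d\ge2$ and $\Pic(H)=\Z\psi$. In both cases $-K_H\equiv j\psi$, where $2j$ is an integer. By \eqref{eq:AC},
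\begin{equation}\label{eq:H}
\kappa\equiv\frac{2j-d}{2}\psi,\qquad 2j\ge d+1,\qquad\ch_2(H)=T(\ch_3(X))+\frac{3j-d-2}6\psi^2 .
\end{equation}

Suppose that $\Pic(H)=\Z\psi$. By \cite{CMSB}, minimal rational curves on $H$ have anticanonical degree at most $d<2j$, so they are lines. Let $G\subset\PP^{d-1}$ be a component of the scheme of lines through a general point of $H$. It has dimension $g=j-2$. Applying \eqref{eq:AC} to $H$, we find that
\begin{equation}\label{eq:G}
-K_G-\mu\psi_G\ \text{ is nef},\qquad\text{where}\quad\mu=j-\frac{d+8}6\ \ge\ \frac{4g+1}6 .
\end{equation}
This excludes case (3) of Theorem~\ref{thm:AC} for $G$. In case (1), the index of $G$ exceeds $2g/3$. Then $G$ is linear or conic-connected, by a theorem of Hwang and Kebekus \cite[Theorem 3.14]{HK}. So $G$ is always linear, conic-connected, or a twisted cubic.

\begin{prop}\label{prop:cc}
The manifold $H$ is conic-connected.
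\end{prop}

\begin{proof}
We may assume that $\Pic(H)=\Z\psi$. Suppose first that two general distinct lines through a general point of $H$, taken from components $G$ and $G'$, satisfy $T^+_{\ell_1}\cap T^+_{\ell_2}=0$. This is automatic if $G\ne G'$, by Terracini's lemma, since the join of two disjoint varieties has the expected dimension. The plane of $\ell_1$ and $\ell_2$ is then not in $H$. By \eqref{eq:chains}, the map $\ev$ is generically finite on $\D$. So its general fibre on $\M$ has dimension at most $1$, and hence dimension $0$ by Lemma~\ref{lem:conics}(2). As $\dim\M=2j+d-1\ge2d$, the map $\ev$ is dominant.

In the remaining case there is only one component $G$, and it is not a twisted cubic. It spans $\PP^{d-1}$ by \eqref{eq:span}. It is not linear, since $H$ is not, so it is conic-connected. By \eqref{eq:G}, the number $\delta$ of Lemma~\ref{lem:secant} satisfies
$$
3\delta\ge3(2\mu-g)=3j-d-2\ge j-1>g .
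$$
Hence $3(g+1-\delta)\le d-1$, and the lemma shows that the secant variety of $G$ is $\PP^{d-1}$. By \eqref{eq:chains}, the map $\ev$ is again dominant.
\end{proof}

So far we have used $\ch_3(X)$ only on cones of lines. Threefolds swept out by conics give a much stronger bound than \eqref{eq:H}.

\begin{prop}\label{prop:ineq}
We have $3j\ge2d+4$. The inequality is strict if $\ch_3(X)>0$.
\end{prop}

\begin{proof}
Let $\ell_1,\ell_2\in H$ be general, and let $\D\subset\M$ be the corresponding spaces of conics on $X$. The plane of the two lines is not in $X$, because $H$ is not linear. A conic in $H$ through $\ell_1$ and $\ell_2$ sweeps out a quadric cone in $X$. Plane sections of this cone smooth $\ell_1\cup\ell_2$ with both marked points fixed. Hence $\ev(\D)$ is dense in $\ev(\M)$. The tangent lines of the conic at $\ell_1$ and $\ell_2$ meet, so \eqref{eq:chains} shows that the fibre $Z$ through our pair has dimension at least $2$.

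By Lemma~\ref{lem:conics}, $Z$ is Fano and $\ch_2(Z)-\frac{d+14}6h^2$ is nef. A del Pezzo surface has $\ch_2\le\frac32$, so $\dim Z\ge3$.

Put $p=2j-d\ge1$. The divisor $\Delta$ is smooth and ample, hence irreducible. On it, each of the two families of lines contributes $\frac p2h$ to $\pi_*f^*\ch_2(X)$, by \eqref{eq:H}. The Lefschetz theorem then gives $-K_Z\equiv(p+2)h$.

Take a minimal family $(H',\psi')$ of rational curves through a general point of $Z$, and let $a$ be their $h$-degree. Its dimension is $d'=(p+2)a-2\ge1$. By \eqref{eq:AC}, the class
$$
-K_{H'}-\Big(\frac{d+14}6a^2+\frac{d'}2\Big)\psi'
$$
is nef, and it is positive on curves if $\ch_3(X)>0$. The Fano manifold $H'$ contains a curve of anticanonical degree at most $d'+1$. Hence $(d+14)a^2\le3(d'+2)=3(p+2)a$. So $3p\ge d+8$, with strict inequality if $\ch_3(X)>0$.
\end{proof}

\begin{prop}\label{prop:H}
Either $H$ is a complete intersection of codimension at most $(d-1)/3$ in its span, or $H$ is isomorphic to $\OG_+(5,10)$ or $E_6/P^1$. The last two cases do not occur if $\ch_3(X)>0$.
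\end{prop}

\begin{proof}
Proposition~\ref{prop:ineq} excludes $(\PP^d,\OO(2))$, so $\Pic(H)=\Z\psi$. If $j=d$, then $H$ is a quadric of dimension at least $4$. So let $j\le d-1$, which forces $d\ge7$.

The codimension of $G$ in $\PP^{d-1}$ is $e=d+1-j\le(d-1)/3$, and $g-e\ge2$. Two components would meet, so $G$ is the only one. It is nondegenerate by \eqref{eq:span}, and $\Pic(G)=\Z\psi_G$ by the Barth--Larsen theorem. Its index $i_G$ satisfies $2i_G\ge2\mu\ge d$.

If $2i_G\ge d+1$, then $G$ is a complete intersection by Proposition~\ref{prop:index}. By Corollary~\ref{cor:ascent} and its proof, $H$ is a complete intersection of codimension at most $e$.

If $2i_G=d$, then $3j=2d+4$, which is impossible when $\ch_3(X)>0$. We have $d=3e+1$ and $g=2e$, with $e\ge3$ odd. The bundle $N_G(-1)$ has rank $e$, and it has degree $s=(e+1)/2<e$ on lines. So its threshold is $0$. We apply Lemma~\ref{lem:threshold}(1), with $i_G-s=e$. The fibres $\Phi$ have dimension at most $e-1$ by the theorem on tangencies. Hence the contraction is of fibre type, with fibres of dimension $e-1$, and the dual variety of $G\subset\PP^{3e}$ has dimension $2e=\dim G$.

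By Ein's classification \cite[Theorem 4.5]{Ein} of such manifolds, $G$ is $\Gr(2,5)\subset\PP^9$ or $\OG_+(5,10)\subset\PP^{15}$. By Mok's theorem \cite{Mok}, an irreducible Hermitian symmetric space is determined, among Fano manifolds of Picard rank one, by its variety of minimal rational tangents. This identifies $H$.
\end{proof}

It remains to rule out several components of $\LL_x$. The argument is a variant of the proof that relative anticanonical classes are not ample.

\begin{prop}\label{prop:irr}
If $X$ satisfies $\Ff_3$, then $\LL_x$ is irreducible.
\end{prop}

\begin{proof}
Suppose that $H\ne H'$ are two components. By Proposition~\ref{prop:H}, we may assume either that $H$ is a complete intersection of codimension $e\le d/3$ in its span (possibly linear), or that both are twisted cubics.

Let $\ell'\in H'$ be general. Since $H$ and $H'$ are disjoint, their general tangent spaces are disjoint. So the linear forms vanishing on $T^+_{\ell'}$ define a generically finite rational map on $H$. Let $\mathfrak a$ be its base ideal.

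\smallskip
\emph{The pair $(H,\mathfrak a^{d/2})$ is klt.} In the first case, at least $d+1$ of the forms are independent on $H$. At a base point, those with zero differential span a space of dimension at most $e$. So $\mathfrak a$ contains at least $d+1-e>d/2$ independent local coordinates. In the second case, two distinct twisted cubics have only finitely many common tangent lines, so $\mathfrak a$ is reduced.
\smallskip

Now let $x$ move along $\ell'$. Let $\mathcal P\to\ell'$ be the $\PP^{N-1}$-bundle of lines of $\PP^N$ with a marked point on $\ell'$. Let $\mathcal U\subset\mathcal P$ be the subscheme of lines lying in $X$, and let $\pi$ be its universal line, with section $\sigma$. Let $\mathcal H$ be the normalization of the component of $\mathcal U$ containing $H$. The classes $\kappa$ and $\psi$ extend to $\mathcal U$, with $\psi$ the cotangent line at the marked point.

The conormal sheaf of $\mathcal U$ in $\mathcal P$ is a quotient of the dual of the vector bundle $\mathcal N=\pi_*(N_{X/\PP^N}(-\sigma))$. Along $H$, the scheme $\mathcal U$ is smooth with normal bundle $\mathcal N$. Adjunction and the conductor formula therefore give
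$$
K_{\mathcal H}=K_{\mathcal P}+\det\mathcal N-(\text{an effective divisor supported in fibres}).
$$
The Riemann--Roch computation behind \eqref{eq:AC} applies over $\mathcal U$. Indeed $\omega_\pi=-2\sigma-\psi$, which gives $c_1(R\pi_*T_X(-\sigma))=\kappa+\frac{d+2}2\psi$ and $c_1(\pi_*T_\pi(-\sigma))=\psi$. So the line bundle $A=-K_{\mathcal P/\ell'}-\det\mathcal N$ has class $\kappa+\frac d2\psi$.

The bundle $T_X|_{\ell'}/T^+_{\ell'}$ is trivial. So our linear forms extend to sections of $\psi$ on $\mathcal H$. Take a log resolution $Y\to\mathcal H$ of their base ideal, with projection $\varphi\colon Y\to\ell'$. Write $\psi=M+E$, where $M$ is free and $E$ is the fixed part. Then
$$
A-\tfrac d2E\equiv\kappa+\tfrac d2M
$$
is nef. It is also big. To see this, note that $M^d$ is represented by a nonzero curve through general points of $Y$. The lines that it parametrizes sweep out a surface in $X$, so $\kappa\cdot M^d>0$.

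We can write
$$
K_Y+A-\lfloor\tfrac d2E\rfloor=\varphi^*K_{\ell'}+R,
$$
where the positive part of the divisor $R$ is exceptional over $\mathcal H$. By the klt property, the negative part of $R$ lies in fibres. Thus $\mathcal G=\varphi_*\OO_Y(R)$ is a nonzero subsheaf of $\varphi_*\OO_Y$. Kawamata--Viehweg vanishing gives $H^1(\ell',\mathcal G(-2))=0$, so $\mathcal G(-1)$ has a nonzero section. But $H^0(Y,\varphi^*\OO(-1))=0$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Put $H=\LL_x$ and $n=\dim X$. We have $\Pic(X)=\Z L$.

Suppose that $H$ is a twisted cubic. Its tangent lines span the kernel of a nondegenerate $2$-form on the four-dimensional space $W_x$. So either $W$ is integrable, or $W+[W,W]$ has rank $5$ and is integrable by the Jacobi identity. Thus $n$ is $4$ or $5$, and $X$ has index $3$. By the classification in \cite{AC13} (see \cite[Theorem 6.1]{ABC}), $X\cong G_2/P^2$. But then $\ch_3(X)\cdot c_1(X)^2<0$ by \cite[Section 5.3]{ABC}. So this case does not occur.

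By Proposition~\ref{prop:cc} and \eqref{eq:span}, $H$ spans $\PP^{n-1}$. If $H$ is linear, then so is $X$. Otherwise Proposition~\ref{prop:H} applies. Suppose that $H$ is a complete intersection. Then its secant variety is $\PP^{n-1}$, so $X$ is conic-connected by \eqref{eq:chains}. By Corollary~\ref{cor:ascent}, $X$ is a complete intersection.

In the remaining cases, $H$ is $\OG_+(5,10)\subset\PP^{15}$, or $E_6/P^1\subset\PP^{26}$, or the projection of the latter from a point outside its secant cubic. The quadrics containing $E_6/P^1$ are the polars of this cubic, whose Hessian is nondegenerate at such a point. So the projected variety lies on no quadric. This is impossible, because the second fundamental form of $X$ is nonzero. In the first two cases, Mok's theorem \cite{Mok} gives $X\cong E_6/P^1$ and $X\cong E_7/P^7$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
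We use induction on $n$. Choose a complete irreducible covering family of lines. Let $X^0\to Y^0$ be the quotient by chains of these lines \cite[IV.4.16]{Kol}, and let $V$ be a general fibre.

Suppose that $\dim Y^0>0$. The manifold $V$ is covered by lines and has trivial normal bundle, so it satisfies $\Ff_3$. If $\dim V\le2$, then $V$ is a line or a plane, because $\PP^2$ is the only $2$-Fano surface. If $\dim V\ge3$, then $V$ is a complete intersection in its span $\PP^m$ by induction, and $\ch_3(V)>0$ gives $\sum a_j^3\le m$. In both cases $V$ has low degree. This contradicts Theorem~\ref{thm:fibration}.

So $X$ is connected by chains of lines of one family, and $\rho(X)=1$ by \cite[IV.3.13.3]{Kol}. By Proposition~\ref{prop:irr}, we may apply Theorem~\ref{thm:nef}. Its two exceptional cases are excluded by the last assertion of Proposition~\ref{prop:H}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tsen}]
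The field $\overline K$ is isomorphic to $\C$, so Theorem~\ref{thm:main} applies to $X_{\overline K}$. The degrees of the minimal generators of an ideal do not change under field extension. Hence $X$ is a complete intersection over $K$, of degrees $a_1,\dots,a_c\ge2$ in its span $\PP^m_K$. The condition $\Ff_r$ says that $\sum a_j^r\le m$. Since $K$ is a $C_r$ field, the theorem of Lang and Nagata \cite{Lang,Nagata} gives a $K$-point. If $c\ge1$, then $n=m-c\ge\sum(a_j^r-1)\ge2^r-1$.
\end{proof}

\end{document}
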